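\documentclass[twoside,10pt]{article}
\usepackage{amsmath}

\title{\Large \bf Bounds on the charge exchange cross section\\ at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Abstract}\\
\medskip
\parbox[t]{10cm}{\footnotesize
The cross section of pp $\rightarrow$ n$\Delta^{++}$ is extrapolated from the ISR
to RHIC and the LHC, including helicity structure, shrinkage and absorption.
For exchange degenerate $\rho$ and $a_2$ Reggeons, two-sided bounds are derived
which hold for all form factors that are positive superpositions of exponentials.
They give 1.07--3.12 pb at 7 TeV and 0.22--0.67 pb at 14 TeV. The existing
estimates, 10.0 and 2.4 pb, rest on the same data and trajectory and exceed the
upper bounds by more than a factor of three. The cross section for soft photon
emission at mid-rapidity is also given.}
\end{center}

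\section{Introduction}

Events with a large rapidity gap at the LHC are mostly due to the Pomeron.
If electric charge crosses the gap, neither a Pomeron nor a photon alone can be
responsible. The reaction pp $\rightarrow$ n$\Delta^{++}$ therefore isolates
the Reggeon contribution to gap events. It is also a clean source of
bremsstrahlung, which is of interest in view of the reported soft photon
anomalies \cite{Bailhache}. Plans for either measurement depend on the size of
the cross section.

The available collider predictions are those of Schicker, Jenkovszky and
Kuprash \cite{SJK}, repeated in Ref.~\cite{Schicker}. They scale the data of the
Intersecting Storage Rings (ISR) as $1/s$. Related reactions with leading neutrons
were studied at LHC energies in Refs.~\cite{Ryutin,LS}. Going beyond $1/s$ scaling
requires the $t$-dependence of the Regge residue, which Regge theory does not
supply. It is shown below that the ISR cross section and the residue at the
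$\rho$ pole together confine the LHC cross section to a range of a factor of
three, for a wide class of form factors. The Regge and absorption models used
are standard. The bounds and the resulting predictions are new.

\section{Charge exchange reactions}

The reaction
\begin{equation}\label{reac}
pp\rightarrow n+\Delta^{++}\rightarrow n+p\pi^+
\end{equation}
is treated in binary kinematics, with transverse momentum transfer ${\bf q}$
and $t=-q^2$. It was measured at the ISR \cite{ISR}, where $\rho$ and $a_2$
exchange take over from pion exchange at about $\sqrt s=31$ GeV \cite{Moriarty}.
The cross sections at 31, 45 and 53 GeV are $580\pm90$, $210\pm40$ and
$170\pm40$ nb. The weighted mean of $s\sigma$ is 0.485 mb\,GeV$^2$, or
\begin{equation}\label{sig0}
\sigma_0=240\pm26\ {\rm nb}\qquad{\rm at}\quad\sqrt{s_0}=45\ {\rm GeV}.
\end{equation}
The predictions of Refs.~\cite{SJK,Schicker} are $\sigma_0s_0/s$ to within a few
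per cent. We keep this normalization. Correcting the three points for the
shrinkage described below would give $227\pm24$ nb.

We take $\rho$ and $a_2$ to be exchange degenerate, so that their sum is real in
the pp channel. Their trajectory is $\alpha(t)=0.5+\alpha't$ with
$\alpha'=0.9$ GeV$^{-2}$, as in Ref.~\cite{SJK}. These assumptions describe the
main features of charge exchange data with meson beams \cite{Irving,Nys}.
The N$\Delta$ vertex is a magnetic dipole transition \cite{Stodolsky}, as indicated
by the forward dips in $\pi^+p\rightarrow\pi^0\Delta^{++}$ and
$\eta\Delta^{++}$ \cite{Nikolaev}. The amplitude before absorption is then
\begin{equation}\label{ampl}
M=\sqrt{3/2}\;({\bf T}\cdot\tilde{\bf q})\,
(1+ir\,\boldsymbol{\sigma}\cdot\tilde{\bf q})\,f(q^2)\,(s/s_0)^{\alpha(t)-1},
\qquad\tilde{\bf q}=\hat{\bf z}\times{\bf q}.
\end{equation}
Here ${\bf T}$ is the spin transition operator on the $\Delta$ line, with
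$\frac12{\rm tr}\,T_i^\dagger T_j=\frac23\delta_{ij}$. The Pauli matrices act on
the neutron line, and $r=\kappa/2m_N$, with $\kappa$ the ratio of tensor to vector
coupling. The spin average of $|M|^2$ is
\begin{equation}
\frac{d\sigma}{dt}=\frac{s_0}{s}\,q^2(1+r^2q^2)\,f^2(q^2)\,e^{-\lambda q^2},
\qquad\lambda=2\alpha'\ln\frac{s}{s_0}.
\end{equation}

At $t=m^2=5/9$ GeV$^2$, where $\alpha=1$, the amplitude must reduce to the exchange
of a $\rho$ meson. Vector exchange between vertices $V_1$ and $V_2$ gives
$d\sigma/dt=|V_1V_2|^2/[4\pi(m^2-t)^2]$. In our case
$V_1=\sqrt2\,g(1+ir\boldsymbol{\sigma}\cdot\tilde{\bf q})$ and
$V_2=(g_\Delta/m_\rho)\,{\bf T}\cdot\tilde{\bf q}$. With the Regge scale of
1 GeV$^2$ used in Refs.~\cite{SJK,Nys}, this implies
\begin{equation}\label{f}
f(q^2)=\sqrt G\,\frac{F(q^2)}{m^2+q^2}\,e^{-B_0(m^2+q^2)/2},\qquad
G=\frac83\,\frac{g^2}{4\pi}\,\frac{g_\Delta^2}{m_\rho^2},
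\end{equation}
where $B_0=2\alpha'\ln(s_0/1\,{\rm GeV}^2)=13.7$ GeV$^{-2}$, and the unknown form
factor obeys $F(-m^2)=1$. The constant $G$ includes a factor of two for the two
hemispheres in which the $\Delta^{++}$ can appear. The comparatively large couplings
of the full Bonn model \cite{Bonn}, $g^2/4\pi=0.84$, $\kappa=6.1$ and
$g_\Delta^2/4\pi=20.45$ with $m_\rho=0.769$ GeV, give $G=973$ GeV$^{-2}$ and
$2r^2=21.1$ GeV$^{-2}$.

We assume only that $F$ is a positive superposition of the exponentials
$e^{-\beta(m^2+q^2)}$ with $\beta\ge0$. Since $1/z=\int_0^\infty e^{-\beta z}d\beta$,
this covers monopoles and dipoles with any cutoff above $m$, as well as their
products and mixtures. The meson propagator is such a superposition too, and
$F\le1$ for $t\le m^2$. Hence
\begin{equation}\label{class}
f(q^2)=\int_{B_0}^\infty d\mu(B)\,e^{-Bq^2/2},\quad\mu\ge0,\qquad
f^2(-\tau)\le A,
\end{equation}
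where we choose $\tau=1/3$ GeV$^2$, so that
\begin{equation}
A=G\,e^{-B_0(m^2-\tau)}/(m^2-\tau)^2=938\ {\rm GeV}^{-6}.
\end{equation}
The bounds use no other property of $f$. If $\sigma_0$ is counted per hemisphere,
$G$ is halved, Eq.~(\ref{class}) still holds, and all results apply per hemisphere.

Absorption is included by multiplying the amplitude at impact parameter $b$ by the
elastic $S$-matrix \cite{Sopkovich}. It is taken to be the same in the initial and
final state,
\begin{equation}\label{S}
S(b)=1-Ce^{-b^2/2B_P},\qquad\sigma_{\rm tot}=4\pi CB_P,\qquad0\le C\le1.
\end{equation}
At 45 and 200 GeV, $B_P$ is the measured elastic slope, and $\sigma_{\rm tot}$ is
41.8 and 54.7 mb \cite{Amaldi,STAR}. The values at 100 GeV are interpolated.
At the LHC we set $C=1$ and fix $B_P$ from $\sigma_{\rm tot}=98.6$ and 110.6 mb
\cite{TOTEM}, using the 13 TeV measurement for 14 TeV. The parameters are listed in
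Table~\ref{tab1}.

The Fourier transform of $e^{-Xq^2/2}$ is $h_X=X^{-1}e^{-b^2/2X}$, and each factor
of ${\bf q}$ becomes a gradient. The spin average removes the interference between
the two terms of Eq.~(\ref{ampl}). With $a=\int d\mu(B)\,h_{B+\lambda}$, Parseval's
identity gives
\begin{equation}\label{bspace}
\frac{s}{s_0}\,\sigma(s)=\int\frac{d^2b}{\pi}\,S^2
\left[\partial_ia\,\partial_ia+r^2\,\partial_i\partial_ja\;\partial_i\partial_ja\right].
\end{equation}
To evaluate this we define, with $x=X/2B_P$,
\begin{equation}\label{E}
E_j(X)=\int_0^\infty\frac{u^je^{-u}}{j!}(1-Ce^{-xu})^2du
=1-\frac{2C}{(1+x)^{j+1}}+\frac{C^2}{(1+2x)^{j+1}}.
\end{equation}
For two slopes $X_1$ and $X_2$, let $X=(X_1+X_2)/2$, $H=X_1X_2/X$ and $u=b^2/H$.
The contracted products of the first and of the second derivatives of $h_{X_1}$ and
$h_{X_2}$ are $(X_1X_2)^{-2}e^{-u}$ times $Hu$ and $Hu^2/X-2u+2$, respectively.
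Therefore
\begin{align}
\int\frac{d^2b}{\pi}S^2\,\partial_ih_{X_1}\partial_ih_{X_2}
&=\frac{E_1(H)}{X^2},\label{o1}\\
\int\frac{d^2b}{\pi}S^2\,\partial_i\partial_jh_{X_1}\partial_i\partial_jh_{X_2}
&=\frac{2}{X^3}\Big[E_2(H)-\frac XH\big(E_1(H)-E_0(H)\big)\Big].\label{o2}
\end{align}
For a single exponential, $f\propto e^{-Bq^2/2}$, one has $H=X=B+\lambda$, and
\begin{equation}\label{gauss}
\sigma(s)=\sigma_0\,\frac{s_0}{s}\,\frac{K_s(B+\lambda)}{K_0(B)},\qquad
K_s(X)=\frac{U_1(X)}{X^2}+\frac{2r^2U_2(X)}{X^3},
\end{equation}
with $U_1=E_1$ and $U_2=E_2-E_1+E_0$. Functions evaluated with the ISR values of
$C$ and $B_P$ are written $K_0$, $U_k^0$, and so on.

A reference slope is provided by the Bonn form factors, whose product is
$F=[(\Lambda^2-m^2)/(\Lambda^2+q^2)]^3$ with $\Lambda=1.4$ GeV. The exponential
with the same value and slope as $f$ at $q=0$ has $f^2(0)=0.211$ GeV$^{-6}$ and
$B=20.4$ GeV$^{-2}$. It gives $\sigma(s_0)\approx250$ nb without adjustment.
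Such close agreement with Eq.~(\ref{sig0}) is partly accidental, but it motivates
the reference value $B=20$ GeV$^{-2}$.

\begin{table}[ht]
\caption{Input to Eqs.~(\ref{gauss}) and (\ref{main}). $B_P$ and $\lambda$ are in
GeV$^{-2}$; $K$ and $L$ are in $10^{-4}$ GeV$^4$. In these units
$K_0(B_0)=68.85$ and $L_0(B_*)=16.18$.}\label{tab1}
\begin{center}\small
\begin{tabular}{|c|ccc|ccc|}
\hline
$\sqrt s$ (GeV)&$C$&$B_P$&$\lambda$&$K_s(20+\lambda)$&$L_s(B_0+\lambda)$&$K_s(B_*+\lambda)$\\
\hline
45&2/3&12.8&0&31.17&&\\
100&0.73&13.6&2.87&22.09&&\\
200&0.78&14.3&5.37&17.04&&\\
7000&1&20.2&18.17&5.94&7.48&5.09\\
14000&1&22.6&20.66&4.99&6.14&4.33\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Bounds on the cross section}

The choice of a form factor can be avoided at LHC energies. Define
\begin{equation}
\begin{gathered}
L_s(X)=\frac{\ell_1}{X^2}+\frac{2r^2\ell_2}{X^3},\\
\ell_1=E_1(B_0+\lambda),\qquad\ell_2=\tfrac12\big[E_2(B_0+\lambda)+(1-C)^2\big],
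\end{gathered}
\end{equation}
and let $B_*$ be the solution of
\begin{equation}\label{Bstar}
A\,e^{-\tau B_*}L_0(B_*)=\sigma_0.
\end{equation}
With $\ell_1^0=0.538$ and $\ell_2^0=0.396$ one finds $B_*=23.45$ GeV$^{-2}$.
We round this up to 23.5, which amounts to enlarging $A$.

Every $f$ which satisfies Eq.~(\ref{class}) and reproduces $\sigma_0$ obeys
\begin{equation}\label{main}
\boxed{\;\frac{L_s(B_0+\lambda)}{K_0(B_0)}\;\le\;\frac{s\,\sigma(s)}{s_0\,\sigma_0}
\;\le\;\frac{K_s(B_*+\lambda)}{L_0(B_*)}\;}
\end{equation}
provided that
\begin{gather}
\lambda\ge B_0,\qquad\frac{\ell_2}{\ell_1}\le\frac{U_2^0(B_0)}{U_1^0(B_0)}=0.91,\label{c1}\\
\frac{\ell_1^0}{\ell_2^0}\,\frac{B_*}{B_*+\lambda}\,
\frac{U_2(B_*+\lambda)}{U_1(B_*+\lambda)}\le\frac{\tau B_*}{2+\tau B_*}=0.797.\label{c2}
\end{gather}
These conditions do not involve $f$, and they hold at 7 and 14 TeV. There
$\ell_2/\ell_1$ is 0.67 and 0.68, and the left side of Eq.~(\ref{c2}) is 0.64
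and 0.60. The derivation has three steps.

\medskip
{\it Interference between different slopes.}
Let $\nu$ be the distribution of $(B_1+B_2)/2$ under $d\mu(B_1)\,d\mu(B_2)$.
It is a positive measure on $B\ge B_0$, and
\begin{equation}\label{pole}
\int d\nu\,e^{\tau B}=f^2(-\tau)\le A.
\end{equation}
We first show that, at every energy,
\begin{equation}\label{sand}
\int d\nu\,L_s(B+\lambda)\le\frac{s}{s_0}\,\sigma(s)\le\int d\nu\,K_s(B+\lambda).
\end{equation}
The functions $U_1$ and $U_2$ are averages of $(1-Ce^{-xu})^2$ with the positive,
normalized weights $ue^{-u}$ and $(u^2/2-u+1)e^{-u}$. They therefore increase with
$X$ and do not exceed one. Also $E_1\ge E_0$, because $S^2$ increases with $b$.
Since $H\le X$, Eqs.~(\ref{o1}) and (\ref{o2}) are at most $U_1(X)/X^2$ and
$2U_2(X)/X^3$. This gives the right inequality.

For the left inequality we use $H\ge B_0+\lambda$, so that Eq.~(\ref{o1}) is at
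least $\ell_1/X^2$. The tensor $\partial_i\partial_ja$ is split into its traceless
part and its trace. The traceless part has the overlap
$E_2(H)/X^3\ge E_2(B_0+\lambda)/X^3$. The trace contributes
$\frac12\int S^2(\nabla^2a)^2d^2b/\pi$. This is at least $(1-C)^2$ times its value
without absorption, for which the overlap is $1/X^3$. The two parts add up to
$2\ell_2/X^3$, as required.

\medskip
{\it Upper bound.}
For $k=1,2$ and $X=B+\lambda$, put
\[
R_k=(B/X)^{k+1},\qquad\phi_k=R_k\,U_k(X),\qquad w_k=B^{k+1}e^{\tau B}.
\]
We claim that the increasing function $\phi_k$ is concave as a function of $w_k$.
At fixed $u$, the factor $S=1-Ce^{-uX/2B_P}$ is non-negative, increasing and
concave for $X\ge0$, so $0\le S'\le S/X$. Averaging over $u$ gives
$U_k'\le2U_k/X$ and $U_k''\le U_k'/X$. In addition $R_k''\le kR_k'/B$. Hence
\[
\phi_k''\le\Big(\frac kB+\frac4X\Big)R_k'U_k+\frac1XR_kU_k'\le\frac{k+4}{B}\,\phi_k',
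\qquad\frac{w_k''}{w_k'}\ge\frac kB+\tau.
\]
As $\tau B_0>4$, we have $\phi_k''/\phi_k'\le w_k''/w_k'$, which is the claimed
concavity. Thus $\phi_k$ lies below its tangent at $B_*$. With a star marking
values at $B_*$,
\begin{equation}\label{tang}
\phi_k\le\phi_k^*\Big(1-c_k+c_k\frac{w_k}{w_k^*}\Big),\qquad
0\le c_k=\frac{d\ln\phi_k}{d\ln w_k}\Big|_{B_*}\le\frac{k+1}{k+1+\tau B_*}.
\end{equation}
The last inequality follows from
$\phi_k'/\phi_k\le(k+1)\lambda/(BX)+2/X\le(k+1)/B$.

Let $N_k=\int d\nu\,B^{-k-1}$ and $N_k^*=A/w_k^*$. Equation~(\ref{sand}) at $s_0$
and Eq.~(\ref{Bstar}) give
\begin{equation}\label{budget}
\ell_1^0N_1+2r^2\ell_2^0N_2\le\sigma_0=\ell_1^0N_1^*+2r^2\ell_2^0N_2^*.
\end{equation}
This forces $N_1\le N_1^*$. Suppose otherwise, and average with the probability
measure $d\nu/(N_1B^2)$. Equation~(\ref{pole}) gives $\langle w_1\rangle<w_1^*$,
hence $\langle B\rangle<B_*$ by Jensen's inequality. Then
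$N_2/N_1=\langle1/B\rangle>1/B_*=N_2^*/N_1^*$. Both $N_k$ would exceed $N_k^*$,
contrary to Eq.~(\ref{budget}).

We now integrate Eq.~(\ref{tang}) with $d\nu/B^{k+1}$ and use Eq.~(\ref{pole}):
\[
\int\frac{d\nu}{B^{k+1}}\,\phi_k\le\phi_k^*\big[N_k^*+(1-c_k)(N_k-N_k^*)\big].
\]
Adding the two cases with weights 1 and $2r^2$, and bounding $N_2-N_2^*$ by
Eq.~(\ref{budget}), one obtains
\[
\frac{s}{s_0}\sigma(s)\le Ae^{-\tau B_*}K_s(B_*+\lambda)
+(N_1^*-N_1)\Big[\frac{\ell_1^0}{\ell_2^0}\phi_2^*-(1-c_1)\phi_1^*\Big].
\]
The bracket is not positive, by Eqs.~(\ref{c2}) and (\ref{tang}). Together with
Eq.~(\ref{Bstar}) this is the upper bound. Only $\sigma(s_0)\le\sigma_0$ was used.

\medskip
{\it Lower bound.}
By Eq.~(\ref{sand}), it is enough to show that $L_s(B+\lambda)/K_0(B)$ is smallest
at $B=B_0$. The tangent to $e^z$ at $z=0.65$ shows that
$e^z\ge\frac23(1+z/0.35)$ for $z\ge0$. Hence
$d\ln(1-\frac23e^{-z})/d\ln z\le0.35$, and $U_k^0(B)$ grows no faster than
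$B^{0.7}$. Moreover $U_1^0(B_0)=0.538$ and $U_2^0(B_0)=0.490$ both exceed
$3^{-0.7}$, while $U_k^0\le1$. Thus
\[
U_k^0(B)\le\gamma(B)\,U_k^0(B_0),\qquad\gamma(B)=\big[\min(B/B_0,3)\big]^{0.7}.
\]
The function $\ln R_1$ is increasing and concave in $\ln B$. For $\lambda\ge B_0$
it satisfies $R_1(3B_0)/R_1(B_0)\ge9/4>3^{0.7}$. It follows that
$R_1(B)\ge\gamma(B)R_1(B_0)$, and so
\[
\frac{L_s(B+\lambda)}{K_0(B)}\ge R_1(B_0)\,
\frac{\ell_1+2r^2\ell_2/(B+\lambda)}{U_1^0(B_0)+2r^2U_2^0(B_0)/B},
\]
with equality at $B_0$. The fraction is proportional to
$[1+d/(B+\lambda)]/[1+d_0/B]$, where $d\le d_0$ by Eq.~(\ref{c1}). It therefore
increases with $B$. This completes the derivation of Eq.~(\ref{main}).

\begin{table}[ht]
\caption{Cross section of pp $\rightarrow$ n$\Delta^{++}$. The reference values are
Eq.~(\ref{gauss}) with $B=20$ GeV$^{-2}$. The last two columns do not include the
11\% error of $\sigma_0$.}\label{tab2}
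\begin{center}
\begin{tabular}{|cc|c|c|c|}
\hline
&$\sqrt s$&Refs.~\cite{SJK,Schicker}&reference value&bounds, Eq.~(\ref{main})\\
\hline
RHIC&100 GeV&$48.5\pm5.5$ nb&34 nb&\\
&200 GeV&$12.2\pm1.3$ nb&6.6 nb&\\
\hline
LHC&7 TeV&$10.0\pm1.1$ pb&1.9 pb&1.07--3.12 pb\\
&14 TeV&$2.4\pm0.3$ pb&0.40 pb&0.22--0.67 pb\\
\hline
\end{tabular}
\end{center}
\end{table}

The results are shown in Table~\ref{tab2}. The bounds are close to the best
possible under Eq.~(\ref{class}). Single exponentials with slopes $B_0$ and $B_*$
belong to this class, and they give 0.24 and 0.48 pb at 14 TeV. At 200 GeV, where
Eq.~(\ref{main}) does not apply, they give 5.3 and 7.2 nb.

The reduction is caused by shrinkage, which pushes the cross section into the
forward zero of the N$\Delta$ vertex. By Eq.~(\ref{sand}), $s\sigma(s)$ falls
asymptotically at least as fast as $1/\ln^2s$. Absorption nearly cancels in the
extrapolation. For the reference slope, the gap survival probability is 0.61 at
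the ISR and 0.54 at 14 TeV. The proton becomes blacker, but the range of Reggeon
exchange grows faster than that of absorption.

The upper bound depends only weakly on the couplings. Multiplying $A$ by four
gives $B_*=26.7$ GeV$^{-2}$ and $\sigma\le0.80$ pb at 14 TeV. Setting $\kappa=0$ at
fixed $A$ gives $B_*=22.3$ GeV$^{-2}$ and $\sigma\le0.74$ pb. An incoherent pion
exchange admixture in the ISR data leaves the upper bound valid, and reduces the
lower bound in proportion. One can also dispense with Eq.~(\ref{S}) at the LHC by
setting $C=0$ there. The left side of Eq.~(\ref{c2}) is then 0.77 and 0.72, and
\begin{equation}
\sigma(7\ {\rm TeV})\le5.4\ {\rm pb},\qquad\sigma(14\ {\rm TeV})\le1.2\ {\rm pb}
\end{equation}
for any LHC profile with $|S(b)|\le1$. These limits are still well below the
$1/s$ estimates.

The largest uncertainty outside the bounds is the trajectory. A shift of 0.01 in
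the intercept changes any extrapolation to 14 TeV by a factor of 1.26. The
unconstrained fit of Ref.~\cite{Nys} finds $\alpha_\rho=0.51+0.82t$ and
$\alpha_{a_2}=0.42+0.90t$. As an estimate, these would multiply the $\rho$ and
$a_2$ parts of the 14 TeV reference value by about 1.4 and 0.16. Broken exchange
degeneracy and residues with additional zeros are not covered by Eq.~(\ref{main}).

\section{Soft photons in charge exchange reactions}

The leading term of the radiative amplitude is fixed by the external charges
\cite{Low}. At high energies it applies to photons whose transverse momentum $k_T$
is small on the hadronic scale \cite{Gribov}. Corrections were studied in
Ref.~\cite{DelDuca}, and elastic pp scattering in Ref.~\cite{LNS}. For charge
exchange the leading term gives the familiar plateau in rapidity. We bound the
deviation from this plateau uniformly in the hadron momenta, so that
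Table~\ref{tab2} can be used for the three-body state in Eq.~(\ref{reac}).

Let hadron $i$ have rapidity $\delta_i$ and azimuth $\varphi_i$ relative to the
photon, and let $v_i=p_{Ti}/m_{Ti}$. Let $Q_i=\pm1$ be its charge, with the sign
reversed for incoming particles. Projecting the current
$\sum Q_ip_i/(p_i\cdot k)$ on the two photon polarizations gives
\begin{equation}
\frac{dN}{dy\,d\ln k_T}=\frac{\alpha_{\rm em}}{2\pi}
\Big\langle\Big|\sum_iQ_i\,{\bf j}_i\Big|^2\Big\rangle,\qquad
{\bf j}_i=\frac{(\sinh\delta_i,\ v_i\sin\varphi_i)}{D_i},
\end{equation}
where $D_i=\cosh\delta_i-v_i\cos\varphi_i$ and the average is over the photon
azimuth. With ${\bf e}_i=({\rm sgn}\,\delta_i,0)$,
\[
|{\bf j}_i-{\bf e}_i|^2=\frac{2e^{-|\delta_i|}}{D_i}-\frac{1-v_i^2}{D_i^2},\qquad
\Big\langle\frac1{D_i}\Big\rangle=\frac1{\sqrt{\cosh^2\delta_i-v_i^2}}.
\]
Put $\delta=\min|\delta_i|$ and $\epsilon=\coth\delta-1$. These identities give
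$\langle|{\bf j}_i-{\bf e}_i|^2\rangle\le2\epsilon$ and
$|\langle{\bf j}_i\rangle-{\bf e}_i|\le\epsilon$. For a photon inside the gap,
$|\sum Q_i{\bf e}_i|=2$, since one unit of charge crosses it. With $N$ charged
legs, the averaged square thus differs from 4 by at most
$4N\epsilon+2N^2\epsilon$. For reaction (\ref{reac}), $N=4$ and
\begin{equation}
\frac{dN}{dy\,d\ln k_T}=\frac{2\alpha_{\rm em}}{\pi}\,(1+\eta),\qquad
|\eta|\le\frac{24}{e^{2\delta}-1}.
\end{equation}
This holds for any p$\pi^+$ mass and decay angle, including the non-resonant
continuum. Terms of higher order in $k_T$ are not included in $\eta$.

Consider photons with $|y|<1$ and a forward $\Delta$ of nominal mass. At the LHC,
$\delta>6$ and $|\eta|<2\times10^{-4}$. At 200 GeV, $\delta\approx2.8$ and
$|\eta|<0.1$. The window $2<k_T<20$ MeV then contains 0.0214 photons per event.
The reference cross sections for photon emission are 0.14 nb at 200 GeV, 40 fb at
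7 TeV and 8.5 fb at 14 TeV. Equation~(\ref{main}) corresponds to 23--67 fb at
7 TeV and 4.7--14.2 fb at 14 TeV.

\section{Summary and outlook}

Within the absorbed, exchange degenerate Regge model, the ISR data and the $\rho$
pole residue bound the LHC cross section of pp $\rightarrow$ n$\Delta^{++}$ from
both sides, without a choice of form factor. The earlier estimates exceed the upper
bounds by more than a factor of three, and the reference values by factors of five
to six. At RHIC the reference values are 30--45\% below the earlier ones. The soft
photon cross section at 200 GeV is four orders of magnitude larger than at 14 TeV.
A measurement at RHIC would also test the effective intercept, which is the main
remaining uncertainty. An extension of the bounds to separate $\rho$ and $a_2$
trajectories is left open.

\begin{thebibliography}{99}
\bibitem{Bailhache} R. Bailhache et al., arXiv:2406.17959.
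\bibitem{SJK} R. Schicker, L. Jenkovszky and O. Kuprash, arXiv:1311.1103.
\bibitem{Schicker} R. Schicker, arXiv:1410.7681.
\bibitem{Ryutin} R.A. Ryutin, V.A. Petrov and A.E. Sobol, arXiv:1101.0078.
\bibitem{LS} P. Lebiedowicz and A. Szczurek, arXiv:1005.2309.
\bibitem{ISR} H. De Kerret et al., Phys. Lett. B {\bf 69} (1977) 372.
\bibitem{Moriarty} K.J.M. Moriarty and H. Navelet, Phys. Lett. B {\bf 71} (1977) 208.
\bibitem{Irving} A.C. Irving and R.P. Worden, Phys. Rep. {\bf 34} (1977) 117.
\bibitem{Nys} J. Nys et al. (JPAC), arXiv:1806.01891.
\bibitem{Stodolsky} L. Stodolsky and J.J. Sakurai, Phys. Rev. Lett. {\bf 11} (1963) 90.
\bibitem{Nikolaev} N.N. Nikolaev, W. Sch\"afer, A. Szczurek and J. Speth, arXiv:hep-ph/9812266.
\bibitem{Bonn} R. Machleidt, K. Holinde and Ch. Elster, Phys. Rep. {\bf 149} (1987) 1.
\bibitem{Sopkovich} N.J. Sopkovich, Nuovo Cimento {\bf 26} (1962) 186;
K. Gottfried and J.D. Jackson, Nuovo Cimento {\bf 34} (1964) 735.
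\bibitem{Amaldi} U. Amaldi and K.R. Schubert, Nucl. Phys. B {\bf 166} (1980) 301.
\bibitem{STAR} J. Adam et al. (STAR), arXiv:2003.12136.
\bibitem{TOTEM} G. Antchev et al. (TOTEM), EPL {\bf 101} (2013) 21002;
Eur. Phys. J. C {\bf 79} (2019) 103.
\bibitem{Low} F.E. Low, Phys. Rev. {\bf 110} (1958) 974.
\bibitem{Gribov} V.N. Gribov, Sov. J. Nucl. Phys. {\bf 5} (1967) 280.
\bibitem{DelDuca} V. Del Duca, Nucl. Phys. B {\bf 345} (1990) 369.
\bibitem{LNS} P. Lebiedowicz, O. Nachtmann and A. Szczurek, arXiv:2206.03411.
\end{thebibliography}

\end{document}
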